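\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times,geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\title{Flip and Add: Optimal Merging of Private Distinct-Count Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differentially private cardinality sketches with a public hash function can be merged, but the noise accumulates. The Sketch-Flip-Merge summaries of Hehir, Ting and Cormode need size exponential in $k$ to estimate a union of $k$ sets. We keep their perturbed sketches, merge them by addition, and decode the sums with a slightly biased estimator. For a fixed privacy budget and small relative error $\alpha$, the required size becomes $\exp\Theta(\log(1/\alpha)+k^{1/3}\log^{2/3}(1/\alpha))$. The method is optimal. For every $k$, every cardinality and every size of the released sketches, its error is within a factor depending only on the budget of the best error of any private sketch, merge rule and estimator, even under approximate differential privacy. We also determine the optimal size, up to an absolute constant in the exponent, jointly in $k$, $\alpha$ and the budget.
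\end{abstract}

\section{Introduction}

Distinct-count sketches are useful largely because they can be combined. Each holder of a dataset publishes a short summary once, and the number of distinct items in any union of the datasets can later be estimated from the summaries alone. When the items are people, the summaries need protection. All holders must hash with the same function, so this protection has to hold against an observer who knows that function.

\citet{hehir2023} showed how to achieve this with $\eps$-differential privacy (DP). Their Sketch-Flip-Merge (SFM) summaries apply randomized response to the PCSA sketch of \citet{flajolet1985}. Their main theorem gives a randomized merge that turns perturbed sketches of $k$ sets into a perturbed sketch of the union, with the least noise possible for a merge of that form. Even so, the signal left in each bit decays like $(1-e^{-\eps})^k$, and the sketch must have $\exp\Omega(k)$ bits to be of any use. This leaves open how much of the cost is due to privacy and how much to the form of the merge.

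In this work we determine the cost that is due to privacy. At fixed accuracy and budget, sketches of $s$ bits support $\Theta(\log^3 s)$ merges, where SFM supports $O(\log s)$, and no private sketch supports more. The gain comes from asking less of the merge. A cardinality estimate needs only the fraction of cells that are empty in all $k$ sketches, and it tolerates a small bias in each cell. Accepting that bias removes most of the variance.

\textbf{Related Work.} The closest work is SFM, which improved on the mergeable private sketch of \citet{pagh2021}. \citet{stanojevic2017} estimate the union of two perturbed bit vectors, and \citet{alaggan2017} and \citet{kreuter2020} combine many. In particular, the idea of working with the column sums of perturbed vectors is not ours. Sketches that owe their privacy to a secret hash \citep{smith2020,dickens2022} lie outside our model.

Among lower bounds, \citet{desfontaines2019} treat sketches that merge without losing precision, \citet{mcgregor2010} treat two parties, and \citet{chen2021} treat parties that hold one item each. \citet{epasto2026} prove space lower bounds for user-level privacy in a stream. None of these results determines how the error of a union of $k$ large sets depends on $k$.

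Our estimator solves an instance of \emph{noisy population recovery}: estimating the probability of the all-zero string from independent samples with flipped bits. \citet{polyanskiy2017} and \citet{de2017} found the sample complexity $\exp\Theta(k^{1/3}\log^{2/3}(1/\alpha))$ for that problem at fixed noise. The exponent $1/3$ is theirs, as is the use of an optimized linear estimator. Their lower bounds assume that each bit is flipped independently, so they do not cover a general private sketch, which may depend on a whole set in any way and may compress it. We also use the duality between linear estimators and two-point bounds \citep{donoho1991,juditsky2009,polyanskiy2019}, the extremality of randomized response \citep{kairouz2015}, and polynomial approximation of \textit{or}, whose use for unions goes back to \citet{linial1990}. Our information bound is in the spirit of the bound of \citet{hadar2019} for estimating correlations.

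\textbf{Contributions.} We define a quantity $r_k(B)$, the value of a convex program in $k+1$ variables, and show that merging by addition has relative error $O(r_k(B))$ with $B$ buckets (Theorem~\ref{thm:upper}). Our main result is that, for each $\eps$, the best relative error of \emph{any} private $s$-bit sketches for a union of about $n$ items is
\[
\Theta\bigl(r_k(\min\{n,s\})\bigr),
\]
with constants independent of $k$, $n$ and $s$ (Theorem~\ref{thm:main}). We then evaluate the required size for all budgets (Theorem~\ref{thm:rate}, Corollary~\ref{cor:size}). This includes a regime of small budgets that the population recovery bounds do not settle, where the cube-root law fails.

\textbf{Outline.} Section~\ref{sec:background} fixes the model. Section~\ref{sec:merge} describes the merge and studies $r_k$, Section~\ref{sec:estimation} gives the cardinality estimator, and Section~\ref{sec:optimality} shows that it is optimal. Section~\ref{sec:discussion} discusses limitations. The proofs are in Appendix~\ref{sec:proofs}.

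\textbf{Notation.} Logarithms are natural, $[m]=\{1,\dots,m\}$, and $|x|$ is the number of ones in a bit vector $x$. The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $f\asymp g$ for $cg\le f\le Cg$.

\section{Background and Problem Setup}
\label{sec:background}

There are $k$ parties holding sets $D_1,\dots,D_k$, and the goal is to estimate $N=|D_1\cup\dots\cup D_k|$. Repeated items within a dataset play no role. A randomized map $\mathcal M$ is $(\eps,\delta)$-DP if $\Pr(\mathcal M(D)\in E)\le e^\eps\Pr(\mathcal M(D')\in E)+\delta$ for all events $E$ and all sets $D,D'$ that differ in one item. The case $\delta=0$ is $\eps$-DP \citep{dwork2006}.

\begin{definition}
\label{def:scheme}
An \textbf{$s$-bit private scheme} consists of a public random string, a randomized sketching map for each party, and an estimator. For every value of the public string, each map is $(\eps,\delta)$-DP and has at most $2^s$ possible outputs. The parties' private coins are independent. The estimator $\hat N$ is any randomized function of the public string and the $k$ sketches. For a universe of at least $2n$ items, the \textbf{optimal relative error} is
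\[
\Err_k(n,s)=\inf_{\text{schemes}}\ \sup_{D_1,\dots,D_k:\ n\le N\le 2n}\ \frac1N\sqrt{\E(\hat N-N)^2}.
\]
\end{definition}

Any merge procedure can be absorbed into the estimator. Lower bounds on $\Err_k$ therefore apply to every mergeable sketch with a public hash.

The PCSA sketch is a $B\times P$ bit matrix. A public hash, modeled as fully random, sends each item to cell $(i,j)$ with probability $p_j=2^{-j}/B$. We discard an item with the remaining probability $2^{-P}$. A bit is set when its cell receives an item. Randomized response \citep{warner1965} then flips each bit independently with probability $q=1/(1+e^\eps)$. An item affects at most one bit, so the result is $\eps$-DP for every hash function. The noise level enters our results through
\[
v=\frac{q(1-q)}{(1-2q)^2}=\frac{e^\eps}{(e^\eps-1)^2},
\]
the variance of a flipped bit after debiasing.

The SFM merge of $k$ such sketches is distributed as the sketch of the union, perturbed with budget
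\[
\eps^*=-\log\bigl(1-(1-e^{-\eps})^k\bigr)
\]
\citep[Theorem~4.8 and Remark~4.9]{hehir2023}. For any two inputs, the laws of the merged summary have Kullback--Leibler divergence at most $BP\eps^*\tanh(\eps^*/2)$. So for large $k$, SFM needs $BP\ge c(1-e^{-\eps})^{-2k}$ merely to tell two inputs apart.

\section{Merging Perturbed Bit Vectors by Addition}
\label{sec:merge}

\begin{definition}
The \textbf{additive merge} of $k$ perturbed sketches is their entrywise integer sum, together with the number $k$. Two merged summaries of disjoint groups of parties are merged by adding both components.
\end{definition}

This merge is deterministic, associative and commutative, and it uses $\lceil\log_2(k+1)\rceil$ bits per cell. It is post-processing, so it costs no privacy. It also loses nothing relative to SFM: the $k$-way SFM rule is symmetric in its input bits, so its output can be sampled from the sums.

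Consider one cell. Let $x\in\{0,1\}^k$ be the parties' true bits and let $\tilde x$ be the flipped bits. The cell is empty in the union exactly when $x=0$. We estimate this indicator by $g(\tilde x)$ and choose $g$ to balance bias against variance.

\begin{definition}
\label{def:r}
For $g:\{0,1\}^k\to\R$, let
\[
b(g)=\max_x\bigl|\E g(\tilde x)-1(x=0)\bigr|,\qquad \sigma(g)=\max_x\sqrt{\E g(\tilde x)^2}.
\]
For $k\ge0$ and real $B\ge1$, let
\[
r_k(B)=\min_g\ \bigl\{b(g)+\sigma(g)/\sqrt B\bigr\}.
\]
\end{definition}

The objective is convex, coercive and invariant under permuting the parties. Hence some minimizer depends only on $|\tilde x|$, which is the number stored by the additive merge. It is computed at query time, so the parties need not know $k$.

\begin{lemma}
\label{lem:basic}
For all $k\ge0$, $B\ge1$ and $\lambda\ge1$:
\begin{enumerate}
\item $B^{-1/2}\le r_k(B)\le1$, and $r_0(B)=B^{-1/2}$.
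\item $r_k(\lambda B)\le r_k(B)\le\sqrt\lambda\,r_k(\lambda B)$.
\item $r_{k+1}(B)\le\sqrt{1+v}\;r_k(B)$.
\item If $k\ge1$ and $\log B\le\pi^2kv$, then $r_k(B)\le\exp\bigl(-(\log B)^{3/2}/(3\pi\sqrt{kv})\bigr)$.
\end{enumerate}
\end{lemma}

Parts 1 and 3 give $r_k(B)\le(1+v)^{k/2}/\sqrt B$. Since $1+v<(1-e^{-\eps})^{-2}$, this already has a smaller base than the exponential cost of SFM. Part 4 shows the larger gain that comes from allowing bias. The next theorem gives the order of the exponent for all parameters.

\begin{theorem}
\label{thm:rate}
Let $k\ge1$, $\eps>0$ and $0<\alpha\le1/6$. Put $A=\log(1/\alpha)$, $a=\min\{A,k\}$, and
\[
\Lambda(k,\eps,\alpha)=A+\sqrt{ka}\,\log\Bigl(1+(v^2a/k)^{1/6}\Bigr).
\]
Then the least $B\ge1$ with $r_k(B)\le\alpha$ satisfies $\log B\asymp\Lambda(k,\eps,\alpha)$.
\end{theorem}

The formula has two regimes:
\[
\Lambda\asymp
\begin{cases}
A+(kv)^{1/3}A^{2/3}, & v^2a\le k,\\[2pt]
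A+\sqrt{ka}\,\log(e\,v^2a/k), & v^2a\ge k.
\end{cases}
\]
The first is the population recovery rate, and $v^2a\lesssim k$ is essentially the range in which \citet[Section~5.2]{de2017} prove their lower bound. The second applies when $\eps\lesssim(a/k)^{1/4}$. There the cost is governed by the approximate degree of \textit{or}. For example, at constant $\alpha$ and $\eps=1/k$, the exponent is $\sqrt k\log k$, whereas the first formula would give $k$.

\section{Cardinality Estimation}
\label{sec:estimation}

Let $g$ be a symmetric minimizer in Definition~\ref{def:r}. Take a row of $B$ cells, each of which receives a given item with probability $p\le1/2$. Let $\hat z$ be the average of $g$ over the merged cells of the row. It estimates $(1-p)^N$, so we set
\begin{equation}
\label{eq:est}
\hat N=\frac{\log\max\{1/4,\ \min\{1,\hat z\}\}}{\log(1-p)}.
\end{equation}

If the order of magnitude of $N$ is known, one row suffices. Otherwise we choose among the $P$ levels of PCSA. Let $\hat z_j$ be the average at level $j$, and put $\xi_j=1$ if $\hat z_j\ge1/2$ and $\xi_j=-1$ otherwise. We apply \eqref{eq:est} at a level $J\in[P]$ that minimizes $\sum_{l<J}\xi_l$. By convention, this second estimator returns $0$ when $r_k(B)>2^{-10}$.

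\begin{theorem}
\label{thm:upper}
The following hold for all $k\ge1$, $\eps>0$ and all sets $D_1,\dots,D_k$.
\begin{enumerate}
\item If $B\le n\le N\le2n$, a single row with $p=1/(2n)$ gives $\sqrt{\E(\hat N-N)^2}\le12\,r_k(B)\,N$.
\item If $N\le2^PB$, the $B\times P$ sketch gives $\sqrt{\E(\hat N-N)^2}\le C\,r_k(B)\max\{N,B\}$.
\end{enumerate}
\end{theorem}

Part 2 uses the sketches that SFM already releases. Only the merge and the estimator have changed.

\section{Optimality Among All Private Sketches}
\label{sec:optimality}

A general scheme need not resemble PCSA. It can correlate its noise across items, or mix many items into each bit. Our main theorem shows that such freedom is worth no more than removing two of the parties.

\begin{theorem}
\label{thm:main}
Let $k\ge2$ and $n,s\ge1$ be integers, and let $B=\min\{n,s\}$. Let $\eps>0$ and $0\le\delta\le1/(5kB)$. Then
\begin{equation}
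\label{eq:sandwich}
\frac{r_{k-2}(B)}{64}-\frac1{4\sqrt n}\ \le\ \Err_k(n,s)\ \le\ 12\,r_k(B).
\end{equation}
Moreover, with $\kappa=\min\{1,\sqrt{ke^{-\eps}}\}$,
\begin{equation}
\label{eq:constant}
\frac{c\,\kappa}{1+v}\,r_k(B)\ \le\ \Err_k(n,s)\ \le\ 12\,r_k(B).
\end{equation}
The upper bound is attained, with $\delta=0$, by randomized response and the additive merge.
\end{theorem}

Since $\kappa\ge e^{-\eps/2}$, the two sides of \eqref{eq:constant} differ by a factor that depends only on $\eps$. For $1\le\eps\le\log k$ the factor is an absolute constant.

We sketch the lower bound. The dual of Definition~\ref{def:r} supplies a perturbation of the membership patterns of $k-2$ parties. This perturbation changes the probability of the empty pattern by about $r_{k-2}(B)$, yet has $\chi^2$-divergence only $1/B$ after randomized response. The other two parties hold each item according to random signs $Z_j$ and $Y_j$, and we multiply the perturbation for item $j$ by $Z_jY_j$. The sign $Y_j$ makes the perturbation invisible in the first $k-1$ sketches. The divergence between the two hypotheses is then a mutual information, which splits over items however the sketches mix them. The sign $Z_j$ makes the term for item $j$ proportional to the information that one sketch holds about $Z_j$. These amounts sum to at most $\min\{n,s\}$ bits.

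\begin{corollary}
\label{cor:size}
There is an absolute $\alpha_0>0$ such that the following holds for $k\ge3$, $\eps>0$, $\delta=0$ and $0<\alpha\le\alpha_0$. The least $s$ for which $\Err_k(n,s)\le\alpha$ for all large $n$ satisfies
\[
\log s\asymp\Lambda(k,\eps,\alpha).
\]
If $\eps\le\log k$, then the least $n$ at which error $\alpha$ is attainable with sketches of any size also satisfies $\log n\asymp\Lambda(k,\eps,\alpha)$. For fixed $\eps$, $\Lambda=\Theta\bigl(\log(1/\alpha)+k^{1/3}\log^{2/3}(1/\alpha)\bigr)$.
\end{corollary}

\begin{remark}
The parties may use different budgets $\eps_i$. The merge then keeps one counter per distinct budget in each cell, and $r$ is defined with the corresponding flip probabilities. The proofs of Theorem~\ref{thm:upper} and of \eqref{eq:sandwich} are unchanged, with $r_{k-2}$ referring to any $k-2$ of the parties. Part 4 of Lemma~\ref{lem:basic} holds with $kv$ replaced by $\sum_iv(\eps_i)$.
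\end{remark}

\section{Discussion and Conclusion}
\label{sec:discussion}

The exponential cost of SFM comes from requiring the merged sketch to be a noisy copy of the bitwise \textit{or}. Without that requirement the cost falls to $\exp\Theta(k^{1/3})$ at fixed accuracy and budget. No choice of sketch reduces it further, so sketches of polynomial size cannot estimate unions of $k$ sets to small constant error.

Some gaps remain. Theorem~\ref{thm:main} counts the bits of each released sketch at a known scale $n$. Charging for the merged counters, or for the $P$ levels, multiplies our error by at most $O(\sqrt{\log k})$ or $O(\sqrt P)$, respectively (Lemma~\ref{lem:basic}, part 2). The factor $1+v$ in \eqref{eq:constant} grows as $\eps\to0$, although Corollary~\ref{cor:size} is uniform in $\eps$. We do not identify the leading constant in Theorem~\ref{thm:rate}, and we do not treat interactive protocols. Finally, we have neither optimized the constants nor evaluated the estimator empirically.

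\begin{thebibliography}{99}\small

\bibitem[Alaggan et~al.(2017)]{alaggan2017} M.~Alaggan, M.~Cunche, and M.~Minier. Non-interactive $(t,n)$-incidence counting from differentially private indicator vectors. In \emph{IWSPA}, 2017.

\bibitem[Buhrman et~al.(1999)]{buhrman1999} H.~Buhrman, R.~Cleve, R.~de~Wolf, and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. In \emph{FOCS}, 1999.

\bibitem[Chen et~al.(2021)]{chen2021} L.~Chen, B.~Ghazi, R.~Kumar, and P.~Manurangsi. On distributed differential privacy and counting distinct elements. In \emph{ITCS}, 2021.

\bibitem[Coppersmith and Rivlin(1992)]{coppersmith1992} D.~Coppersmith and T.~J. Rivlin. The growth of polynomials bounded at equally spaced points. \emph{SIAM J. Math. Anal.}, 23(4), 1992.

\bibitem[De et~al.(2017)]{de2017} A.~De, R.~O'Donnell, and R.~A. Servedio. Sharp bounds for population recovery. arXiv:1703.01474, 2017.

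\bibitem[Desfontaines et~al.(2019)]{desfontaines2019} D.~Desfontaines, A.~Lochbihler, and D.~Basin. Cardinality estimators do not preserve privacy. \emph{PoPETs}, 2019(2).

\bibitem[de~Wolf(2008)]{dewolf2008} R.~de~Wolf. A note on quantum algorithms and the minimal degree of $\eps$-error polynomials for symmetric functions. arXiv:0802.1816, 2008.

\bibitem[Dickens et~al.(2022)]{dickens2022} C.~Dickens, J.~Thaler, and D.~Ting. Order-invariant cardinality estimators are differentially private. In \emph{NeurIPS}, 2022.

\bibitem[Donoho and Liu(1991)]{donoho1991} D.~L. Donoho and R.~C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.}, 19(2), 1991.

\bibitem[Dwork et~al.(2006)]{dwork2006} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[Epasto et~al.(2026)]{epasto2026} A.~Epasto, X.~Lyu, and P.~Manurangsi. Keeping a secret requires a good memory: Space lower-bounds for private algorithms. arXiv:2602.12209, 2026.

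\bibitem[Flajolet and Martin(1985)]{flajolet1985} P.~Flajolet and G.~N. Martin. Probabilistic counting algorithms for data base applications. \emph{J. Comput. Syst. Sci.}, 31(2), 1985.

\bibitem[Hadar et~al.(2019)]{hadar2019} U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz. Communication complexity of estimating correlations. In \emph{STOC}, 2019.

\bibitem[Hehir et~al.(2023)]{hehir2023} J.~Hehir, D.~Ting, and G.~Cormode. Sketch-Flip-Merge: Mergeable sketches for private distinct counting. In \emph{ICML}, 2023. Numbering follows arXiv:2302.02056.

\bibitem[Juditsky and Nemirovski(2009)]{juditsky2009} A.~Juditsky and A.~Nemirovski. Nonparametric estimation by convex programming. \emph{Ann. Statist.}, 37(5A), 2009.

\bibitem[Kairouz et~al.(2015)]{kairouz2015} P.~Kairouz, S.~Oh, and P.~Viswanath. The composition theorem for differential privacy. In \emph{ICML}, 2015.

\bibitem[Kreuter et~al.(2020)]{kreuter2020} B.~Kreuter, C.~W. Wright, E.~S. Skvortsov, R.~Mirisola, and Y.~Wang. Privacy-preserving secure cardinality and frequency estimation. Technical report, Google, 2020.

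\bibitem[Linial and Nisan(1990)]{linial1990} N.~Linial and N.~Nisan. Approximate inclusion-exclusion. \emph{Combinatorica}, 10(4), 1990.

\bibitem[McGregor et~al.(2010)]{mcgregor2010} A.~McGregor, I.~Mironov, T.~Pitassi, O.~Reingold, K.~Talwar, and S.~Vadhan. The limits of two-party differential privacy. In \emph{FOCS}, 2010.

\bibitem[Murtagh and Vadhan(2016)]{murtagh2016} J.~Murtagh and S.~Vadhan. The complexity of computing the optimal composition of differential privacy. In \emph{TCC}, 2016.

\bibitem[Pagh and Stausholm(2021)]{pagh2021} R.~Pagh and N.~M. Stausholm. Efficient differentially private $F_0$ linear sketching. In \emph{ICDT}, 2021.

\bibitem[Polyanskiy et~al.(2017)]{polyanskiy2017} Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu. Sample complexity of population recovery. In \emph{COLT}, 2017.

\bibitem[Polyanskiy and Wu(2019)]{polyanskiy2019} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

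\bibitem[Rivlin(1990)]{rivlin1990} T.~J. Rivlin. \emph{Chebyshev Polynomials}. Wiley, second edition, 1990.

\bibitem[Smith et~al.(2020)]{smith2020} A.~Smith, S.~Song, and A.~Thakurta. The Flajolet-Martin sketch itself preserves differential privacy: Private counting with minimal space. In \emph{NeurIPS}, 2020.

\bibitem[Stanojevic et~al.(2017)]{stanojevic2017} R.~Stanojevic, M.~Nabeel, and T.~Yu. Distributed cardinality estimation of set operations with differential privacy. In \emph{IEEE Symposium on Privacy-Aware Computing}, 2017.

\bibitem[Warner(1965)]{warner1965} S.~L. Warner. Randomized response: A survey technique for eliminating evasive answer bias. \emph{J. Amer. Statist. Assoc.}, 60(309), 1965.

\end{thebibliography}

\appendix

\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{Additional Notation and Cited Facts}

Write $\hat x_i=(\tilde x_i-q)/(1-2q)$. Given $x$, these variables are independent, with means $x_i$ and variance $v$. Let $K$ denote the channel $x\mapsto\tilde x$, with the dimension clear from context. For a channel $W$, a signed measure $\nu$ and a probability measure $\mu$, put $(W\nu)(y)=\sum_xW(y\mid x)\nu(x)$ and
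\[
\Phi_W(\nu,\mu)=\sum_y\frac{(W\nu)(y)^2}{(W\mu)(y)},
\]
with $0/0=0$. By Cauchy--Schwarz, post-processing the output of $W$ cannot increase $\Phi_W$. We write $I(\cdot\,;\cdot)$ for mutual information in nats.

\begin{fact}[\citealp{buhrman1999}; see also \citealp{dewolf2008}]
\label{fact:degree}
For $L\ge1$ and $0<\beta\le1/3$, let $\deg_\beta(L)$ be the least degree of a real polynomial $p$ with $|p(i)-1(i=0)|\le\beta$ for $i=0,\dots,L$. Then $\deg_\beta(L)\le L$ and $\deg_\beta(L)\asymp\sqrt{L\min\{L,\log(1/\beta)\}}$.
\end{fact}

\begin{fact}[\citealp{coppersmith1992}; V.~A. Markov, see \citealp{rivlin1990}]
\label{fact:growth}
Let $p$ have degree $\ell\le k$, and let $\|\cdot\|$ be the supremum norm on $[0,k]$. Then
\[
\|p\|\le Ce^{C\ell^2/k}\max_{i\in\{0,\dots,k\}}|p(i)|,\qquad
\|p^{(l)}\|\le\frac{(2\ell^2/k)^l}{l!}\,\|p\|\quad(l\ge1).
\]
\end{fact}

\begin{fact}[\citealp{kairouz2015}; see also \citealp{murtagh2016}]
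\label{fact:leaky}
Let \emph{leaky randomized response} be the channel on one bit that, with probability $\delta$, outputs its input together with a flag, and otherwise applies randomized response with budget $\eps$. Every $(\eps,\delta)$-DP channel on one bit is a post-processing of this channel.
\end{fact}

\subsection{Proofs of Results in Section~\ref{sec:merge}}

We begin with the dual form of $r_k$, an instance of the duality cited in the introduction.

\begin{lemma}
\label{lem:dual}
$r_k(B)$ is the maximum of $\nu(0)$ over signed measures $\nu$ and probability measures $\mu$ on $\{0,1\}^k$ with $\|\nu\|_1\le1$ and $\Phi_K(\nu,\mu)\le1/B$.
\end{lemma}

\begin{proof}
For each $g$,
\[
b(g)+\frac{\sigma(g)}{\sqrt B}=\max_{\|\nu\|_1\le1,\ \mu}\Bigl\{\nu(0)-\langle K\nu,g\rangle+B^{-1/2}\langle K\mu,g^2\rangle^{1/2}\Bigr\}.
\]
The expression in braces is continuous, convex in $g$, and concave in $(\nu,\mu)$, which ranges over a compact convex set. By the minimax theorem we may minimize over $g$ first. By Cauchy--Schwarz and its equality case, that infimum is $\nu(0)$ if $\Phi_K(\nu,\mu)\le1/B$, and is $-\infty$ otherwise.
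\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Taking $g=0$ gives $r_k\le1$. Considering $x=0$ gives $\sigma(g)\ge1-b(g)$, so $b(g)+\sigma(g)/\sqrt B\ge B^{-1/2}$. For $k=0$, the choice $g=1$ attains this value. Part 2 is immediate from the definition.

For part 3, replace $g$ by $g(\tilde x_1,\dots,\tilde x_k)(1-\hat x_{k+1})$. The new factor is independent of the old one, has mean $1-x_{k+1}$, and has second moment at most $1+v$. Thus $b$ does not increase, and $\sigma$ grows by a factor of at most $\sqrt{1+v}$.

For part 4 we follow the complex-analytic method of \citet{polyanskiy2017} and \citet{de2017}. Take an optimal pair $(\nu,\mu)$ in Lemma~\ref{lem:dual} and let $F(z)=\sum_x\nu(x)z^{|x|}$, so that $F(0)=r_k(B)$. For $z=e^{i\theta}$, the function $g_z=\prod_j(1+(z-1)\hat x_j)$ has mean $z^{|x|}$, and
\[
\E|g_z|^2=(1+v|z-1|^2)^k\le e^{kv\theta^2}.
\]
Hence $|F(z)|=|\langle K\nu,g_z\rangle|\le B^{-1/2}e^{kv\theta^2/2}$. Also $|F(z)|\le1$. Put $\theta_0=\sqrt{\log B/(kv)}\le\pi$. Jensen's inequality for the polynomial $F$ gives
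\[
\log F(0)\le\frac1{2\pi}\int_{-\theta_0}^{\theta_0}\frac{kv\theta^2-\log B}{2}\,d\theta=-\frac{\theta_0\log B}{3\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $d=\sqrt{ka}$ and $w=(v^2a/k)^{1/6}$. Then $a\ge1$, $\Lambda=A+d\log(1+w)$, and $(dw)^3=kva^2$.

\textit{(Upper bound)} Let $p$ be the polynomial of Fact~\ref{fact:degree} for $L=k$ and $\beta=\alpha/2$. Its degree $\ell$ is at most $\min\{k,Cd\}$, so $\ell^2/k\le Ca$. By Fact~\ref{fact:growth},
\[
\|p^{(l)}\|\le e^{Ca}(Ca)^l/l!\qquad(l\ge0).
\]
Let $Q$ be the multilinear polynomial that equals $p(|x|)$ on $\{0,1\}^k$, and let $g(\tilde x)=Q(\hat x)$. Then $\E g(\tilde x)=Q(x)$, so $b(g)\le\alpha/2$. The expansion
\[
Q(\hat x)=\sum_{S\subseteq[k]}\partial_SQ(x)\prod_{i\in S}(\hat x_i-x_i)
\]
has orthogonal terms, so $\E g(\tilde x)^2=\sum_Sv^{|S|}(\partial_SQ(x))^2$. If $|S|=l$, then $\partial_SQ(x)$ is an $l$-th forward difference of $p$ at an integer in $[0,k-l]$. It is therefore at most $\|p^{(l)}\|$ in absolute value, and it vanishes for $l>\ell$. Using $\binom kl\le k^l/l!$,
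\[
\sigma(g)^2\le e^{Ca}\sum_{l\le\ell}\frac{(Ckva^2)^l}{l!^3}\le e^{Ca}\Bigl(\sum_{l\le\ell}\frac{(Cdw)^l}{l!}\Bigr)^3.
\]
The last sum is at most $e^{Cdw}$ if $w\le1$, and at most $w^\ell e^{Cd}$ if $w>1$. In both cases its logarithm is at most $Cd\log(1+w)$. So $B=\max\{1,4\sigma(g)^2/\alpha^2\}$ satisfies $r_k(B)\le\alpha$ and $\log B\le C\Lambda$.

\textit{(Lower bound)} Suppose $r_k(B)\le\alpha$. Lemma~\ref{lem:basic} gives $\log B\ge2A$. It therefore suffices to prove
\begin{equation}
\label{eq:goal}
\log B\ge c\,d\log(1+w)-CA.
\end{equation}
Take an integer $L$ with $a\le L\le k$, and let $\ell=\deg_{2\alpha}(L)\ge1$. Since $\log(1/(2\alpha))\ge A/2$, Fact~\ref{fact:degree} gives $\ell\ge c_1\sqrt{La}$ for an absolute $c_1>0$. By linear programming duality there are $\nu_0,\dots,\nu_L$ with $\sum_i|\nu_i|=1$ and $\nu_0>2\alpha$ that are orthogonal to all polynomials of degree less than $\ell$. Spread $\nu_i$ evenly over the strings of weight $i$ in $\{0,1\}^k$, and call the resulting signed measure $\nu$. For $|S|=l$,
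\[
\nu_S:=\sum_x\nu(x)\prod_{i\in S}x_i=\sum_i\nu_i\binom il\Big/\binom kl.
\]
This vanishes for $l<\ell$, and it is always at most $(L/k)^l$ in absolute value.

Let $\mu$ be the point mass at $0$. We have $K(y\mid x)/K(y\mid0)=\prod_i(1+x_i\eta(y_i))$, where $\eta(1)=e^\eps-1$ and $\eta(0)=e^{-\eps}-1$. Under $K(\cdot\mid0)$ the variables $\eta(y_i)$ are independent, with mean $0$ and variance $1/v$. Consequently
\[
\Phi_K(\nu,\mu)=\sum_Sv^{-|S|}\nu_S^2\le\sum_{l\ge\ell}\frac1{l!}\Bigl(\frac{L^2}{kv}\Bigr)^l\le\sum_{l\ge\ell}\lambda^l,\qquad\text{where }\lambda=\frac{eL^2}{kv\ell}.
\]
Since $\nu(0)>r_k(B)$, Lemma~\ref{lem:dual} forces $\Phi_K(\nu,\mu)>1/B$. Thus, whenever $\lambda\le1/e$,
\begin{equation}
\label{eq:tail}
\log B\ge\ell\log(1/\lambda)-\log2.
\end{equation}
With the absolute constant $w_0=(e^2/c_1)^{1/3}$, the bound on $\ell$ gives
\[
\lambda\le\frac1e\Bigl(\frac{w_0}{w}\sqrt{L/k}\Bigr)^3.
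\]
If $w\ge w_0$, take $L=k$. Then \eqref{eq:tail} gives $\log B\ge c_1d\,(1+3\log(w/w_0))-\log2$, which implies \eqref{eq:goal}. If $w<w_0$, let $L=\lfloor k(w/w_0)^2\rfloor$. When $L\ge a$, we have $\lambda\le1/e$ and $\ell\ge c\,dw$, so \eqref{eq:tail} again implies \eqref{eq:goal}. When $L<a$, we have $k(w/w_0)^2<2a$, so $dw\le CA$ and \eqref{eq:goal} is trivial.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:estimation}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $r=r_k(B)$. For one row, let $\bar z$ be the fraction of cells that receive no item of the union, and let $z=\E\bar z=(1-p)^N$. Given the hash, the $B$ terms of $\hat z$ are independent, so
\begin{equation}
\label{eq:cond}
\E\bigl[(\hat z-\bar z)^2\mid\text{hash}\bigr]\le b(g)^2+\sigma(g)^2/B\le r^2.
\end{equation}
The events that two cells are empty are negatively correlated, because $1-2p\le(1-p)^2$. Hence $\Var(\bar z)\le z(1-z)/B\le r^2/4$, and $\sqrt{\E(\hat z-z)^2}\le3r/2$. If $z\ge1/4$, the clipping in \eqref{eq:est} can only move $\hat z$ toward $z$, so
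\begin{equation}
\label{eq:lip}
|\hat N-N|\le4|\hat z-z|/p.
\end{equation}
Since $1-p\ge4^{-p}$ for $p\le1/2$, the condition $z\ge1/4$ holds whenever $Np\le1$. Taking $p=1/(2n)$ proves part 1.

For part 2, the claim is trivial if $r>2^{-10}$. So assume $r\le2^{-10}$, which implies $B\ge r^{-2}\ge2^{20}$. Let $M=\max\{N,B\}$, and let $j^*\in[P]$ be the least level with $N\le2^{j^*}B$. Then $2^{j^*}B\le2M$. We use subscripts to indicate levels.

\textit{(Error at the chosen level)} Since $0\le\hat N\le2^JB\log4$, we always have
\begin{equation}
\label{eq:crude}
|\hat N-N|\le3M\max\{1,2^{J-j^*}\}.
\end{equation}
If $z_J\ge1/4$, then \eqref{eq:lip} applies. Otherwise $J<j^*\le P$. Minimality of $J$ then forces $\xi_J=1$, so $|\hat z_J-z_J|\ge1/4$. In either case,
\[
|\hat N-N|\le CM|\hat z_J-z_J|\quad\text{when }|J-j^*|\le40.
\]
Summing over these at most $81$ levels, this event contributes at most $CM^2r^2$ to the mean squared error. By \eqref{eq:crude}, it remains to show that
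\begin{equation}
\label{eq:levels}
\sum_{t>40}4^t\Pr(J=j^*+t)+\Pr(J<j^*-40)\le Cr^2.
\end{equation}
Call a level $l$ \emph{noisy} if $|\hat z_l-\bar z_l|\ge1/4$. Given the hash, levels are noisy independently, each with probability at most $16r^2$ by \eqref{eq:cond}. So the probability that at least $t/5$ of $t$ given levels are noisy is at most $\pi_t=2^t(16r^2)^{t/5}$. Moreover,
\[
\sum_{t>40}4^t\pi_t=\sum_{t>40}(2^{19}r^2)^{t/5}\le Cr^2.
\]

\textit{(Level too high)} If $J=j^*+t$ with $t>40$, then at least half of the levels $j^*,\dots,j^*+t-1$ have $\hat z_l<1/2$. At least $t/5$ of these satisfy $l\ge j^*+t/4$. All such levels are noisy, unless at least $B/4$ items are hashed to levels $l\ge j^*+t/4$. The number of items hashed there is binomial with mean at most $2^{1-t/4}B$. It reaches $B/4$ with probability at most $(8e\,2^{-t/4})^{B/4}\le2^{-tB/32}$. Finally, $\sum_{t>40}4^t2^{-tB/32}\le C/B\le Cr^2$.

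\textit{(Level too low)} If $J=j^*-t$ with $t>40$, then at least half of the levels $j^*-t,\dots,j^*-1$ have $\hat z_l\ge1/2$. At least $t/5$ of these satisfy $l\le j^*-3$. All such levels are noisy, unless $\bar z_l\ge1/4$ for some $l\le j^*-3$. For those $l$ we have $z_l\le\exp(-2^{j^*-1-l})<1/8$. By Chebyshev's inequality, the exceptional event has probability at most $\sum_{l\le j^*-3}64z_l/B\le Cr^2$. This proves \eqref{eq:levels}.
\end{proof}

\subsection{Proofs of Results in Section~\ref{sec:optimality}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is part 1 of Theorem~\ref{thm:upper}. For the lower bounds, fix a scheme whose root mean squared error is at most $R$ whenever $n\le N\le2n$. Its worst relative error is at least $R/(2n)$ for the least such $R$. All divergences, informations and conditional variances below are computed for a fixed value of the public string. The resulting bounds hold for every value, and hence on average.

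\textit{(The hard inputs)} Let $r=r_{k-2}(B)$, and take an optimal pair $(\nu^*,\mu^*)$ on $\{0,1\}^{k-2}$ from Lemma~\ref{lem:dual}. Choose a probability measure $\mu'\ge|\nu^*|$, and put $\mu=(\mu^*+\mu')/2$ and $\nu=\nu^*/2$. Then
\[
|\nu|\le\mu,\qquad\nu(0)=r/2,\qquad\Phi_K(\nu,\mu)\le\frac1{2B}.
\]
For $t\in\{0,1\}$, let $P_t$ be the law of $n$ independent triples $(X_j,Z_j,Y_j)\in\{0,1\}^{k-2}\times\{\pm1\}^2$ with
\[
\Pr(X_j=x,\ Z_j=z,\ Y_j=y)=\tfrac14\bigl(\mu(x)+t\,zy\,\nu(x)\bigr).
\]
Party $i\le k-2$ holds item $j\in[n]$ if the $i$-th bit of $X_j$ is $1$. Party $k-1$ holds it if $Z_j=-1$, and party $k$ holds it if $Y_j=-1$. Party $k$ also holds $n$ further fixed items. Thus $N=2n-T\in[n,2n]$, where
\[
T=\#\{j:X_j=0,\ Z_j=Y_j=1\}.
\]
Under $P_t$, the variable $T$ has mean $m_t=n(\mu(0)+t\nu(0))/4$ and variance at most $n/4$. In particular, $m_1-m_0=nr/8$.

Let $\tau_X$ be the first $k-2$ sketches, $\tau_Z$ the sketch of party $k-1$, and $\tau=(\tau_X,\tau_Z)$. The last sketch is a randomized function of $Y$, so we may give the estimator $(\tau,Y)$.

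\textit{(The divergence splits over items)} Under both laws, the $X_j$ have law $\mu$, the vector $Z$ is uniform and independent of $X$, and $Y$ is uniform. Under $P_0$, the vector $Y$ is also independent of $(X,Z)$. So the law of $(\tau,Y)$ under $P_0$ is the product of its marginals under $P_1$. The Kullback--Leibler divergence of the $P_1$-law of $(\tau,Y)$ from its $P_0$-law is therefore $I(\tau;Y)$, computed under $P_1$.

Let $G_j=(X_{-j},Z_{<j})$, where $X_{-j}$ lists all $X_l$ with $l\ne j$. The sign $Y_j$ is independent of $(G_j,Y_{<j})$. Given $G_j$, the signs $Y_{<j}$ are independent of $(Y_j,\tau)$. Hence
\begin{equation}
\label{eq:chain}
I(\tau;Y)=\sum_jI(Y_j;\tau,Y_{<j})\le\sum_jI(Y_j;\tau,G_j,Y_{<j})=\sum_jI(Y_j;\tau\mid G_j).
\end{equation}

\textit{(One item)} Fix a value of $G_j$. The channel $W$ from $X_j$ to $\tau_X$ is a product of $k-2$ one-bit $(\eps,\delta)$-DP channels. By Fact~\ref{fact:leaky}, it is a post-processing of $k-2$ independent copies of leaky randomized response. For that product channel, the outputs without a flag contribute at most $\Phi_K(\nu,\mu)$ to $\Phi$. Since $|\nu|\le\mu$, the other outputs contribute at most their total probability, which is at most $k\delta$. Thus
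\begin{equation}
\label{eq:phi}
\Phi_W(\nu,\mu)\le\frac1{2B}+k\delta\le\frac7{10B}.
\end{equation}
Given $G_j$, the signs $Z_{>j}$ are uniform and independent of $(X_j,Z_j,Y_j)$. So the channel from $(X_j,Z_j)$ to $\tau$ is the product of $W$ with a channel from $Z_j$ to $\tau_Z$. Let $u$ be the law of $\tau_Z$ given $Z_{<j}$, and let $\theta_j(\tau_Z)=\E[Z_j\mid\tau_Z,Z_{<j}]$. Summing over $x$ and $z$ gives
\[
\Pr(\tau_X=\alpha,\ \tau_Z=\beta\mid Y_j=y,\ G_j)=u(\beta)\bigl[(W\mu)(\alpha)+y\,\theta_j(\beta)\,(W\nu)(\alpha)\bigr].
\]
For either $y$, the $\chi^2$-divergence of this law from its average over $y$ equals $\Phi_W(\nu,\mu)\sum_\beta u(\beta)\theta_j(\beta)^2$. The Kullback--Leibler divergence is no larger. Averaging over $G_j$ and using \eqref{eq:phi},
\[
I(Y_j;\tau\mid G_j)\le\frac7{10B}\,\E\theta_j^2\le\frac7{5B}\,I(Z_j;\tau_Z\mid Z_{<j}).
\]
The last step is Pinsker's inequality: a sign with mean $\theta$ has divergence at least $\theta^2/2$ from a uniform sign. Now sum over $j$. The vector $Z$ has $n$ bits and $\tau_Z$ has $s$ bits, so \eqref{eq:chain} gives
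\[
I(\tau;Y)\le\frac7{5B}\,I(Z;\tau_Z)\le\frac75\log2<1.
\]

\textit{(Two-point bound)} By Pinsker's inequality, the two laws of the estimate $\hat T=2n-\hat N$ have total variation distance at most $1/\sqrt2$. Their pointwise minimum is therefore a measure of mass at least $1/4$. Under $P_t$, the $L^2$ norm of $\hat T-m_t$ is at most $R+\sqrt n/2$. The triangle inequality in $L^2$ of the minimum measure gives $\frac12(m_1-m_0)\le2(R+\sqrt n/2)$, that is,
\begin{equation}
\label{eq:R}
R\ge\frac{nr}{32}-\frac{\sqrt n}2.
\end{equation}
Dividing by $2n$ proves \eqref{eq:sandwich}.

\textit{(Removing the last term)} We show that $R\ge c\kappa\sqrt n$, using a different prior. Let $m=k-1$. The pattern $X_j\in\{0,1\}^m$ of item $j$ among the first $m$ parties is $0$ with probability $1/2$, and is otherwise a uniformly random unit vector. Party $k$ is as before, with $Y$ uniform and independent of $X$. Let $\tau$ again denote the first $k-1$ sketches, and let $\omega_j=1(X_j=0)$. Then $N=2n-\langle\omega,\chi\rangle$, where $\chi_j=1(Y_j=1)$.

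Let $\Sigma$ be the covariance matrix of $\omega$ given $\tau$. The vector $\chi$ is independent of $(\omega,\tau)$, and $\E\chi\chi^T=\frac14(\mathbf 1\mathbf 1^T+\mathrm{Id})$. Therefore
\[
R^2\ge\E\,\chi^T\Sigma\chi\ge\frac14\,\E\operatorname{tr}\Sigma\ge\frac14\sum_j\E\Var(\omega_j\mid\tau,X_{-j}).
\]
By Fact~\ref{fact:leaky}, each term is at least the expected conditional variance of $\omega_j$ given the leaky randomized response of $X_j$. No flag appears with probability $(1-\delta)^m\ge4/5$. Let $Q_0$ and $Q_1$ be the laws of the flipped pattern given $X_j=0$ and given $X_j\ne0$. Each term is then at least
\[
\frac45\cdot\frac12\sum_y\frac{Q_0(y)Q_1(y)}{Q_0(y)+Q_1(y)}\ge\frac15\sum_y\min\{Q_0(y),Q_1(y)\}.
\]
Since $e^\eps q=1-q\ge1/2$,
\[
\frac{Q_1(y)}{Q_0(y)}=\frac1m\sum_ie^{\eps(2y_i-1)}\ge\frac{|y|}{2mq}.
\]
Under $Q_0$, the weight $|y|$ is binomial with mean $mq$. By the Paley--Zygmund inequality, $|y|\ge mq/2$ with probability at least $\frac18\min\{1,mq\}$. On that event the ratio is at least $1/4$. Hence $\sum_y\min\{Q_0,Q_1\}\ge\frac1{32}\min\{1,mq\}$. As $mq\ge ke^{-\eps}/4$, we obtain $R\ge c\kappa\sqrt n$.

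Together with \eqref{eq:R}, this gives $nr/32\le R+\sqrt n/2\le CR/\kappa$. Finally, $r\ge r_k(B)/(1+v)$ by part 3 of Lemma~\ref{lem:basic}. This proves \eqref{eq:constant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Let $B_k(\alpha)$ be the least $B$ with $r_k(B)\le\alpha$. By \eqref{eq:sandwich}, error $\alpha$ is attained whenever $\min\{n,s\}\ge B_k(\alpha/12)$. Conversely, if $\Err_k(n,s)\le\alpha$ for all large $n$, then letting $n\to\infty$ in \eqref{eq:sandwich} gives $s\ge B_{k-2}(64\alpha)$.

If $\eps\le\log k$, then $\kappa=1$, and the last paragraph of the preceding proof shows that $\Err_k(n,s)\ge c\,r_{k-2}(\min\{n,s\})\ge c\,r_{k-2}(n)$. So $\Err_k(n,s)\le\alpha$ forces $n\ge B_{k-2}(C\alpha)$.

For $k\ge3$ and small $\alpha_0$, these substitutions change $k$ and $\log(1/\alpha)$ by bounded factors. They therefore change $\Lambda$ by a bounded factor, and Theorem~\ref{thm:rate} gives both claims. For fixed $\eps$, the quantity $v^2a/k\le v^2$ is bounded, so $\Lambda=\Theta(A+k^{1/3}a^{2/3})$. This is $\Theta(A+k^{1/3}A^{2/3})$, because both second terms are at most $A$ when $A\ge k$.
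\end{proof}

\end{document}
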